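\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}\newtheorem{rema}{Remark}[section]
\newtheorem{ques}[rema]{Question}
\theoremstyle{plain}
\newtheorem{theo}[rema]{Theorem}
\newtheorem{prop}[rema]{Proposition}
\newtheorem{lemma}[rema]{Lemma}
\newtheorem{corol}[rema]{Corollary}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\no}[1]{{:}#1{:}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

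\begin{document}

\title{Hidden symmetry and S-duality for quiver vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove two predictions about the boundary vertex algebras of three-dimensional $\mathcal N=4$ gauge theories. The first is symmetry enhancement. If the balanced unitary nodes of a quiver form a Dynkin diagram of type $ADE$, then the corresponding semisimple group acts on the BRST cohomology, although only its maximal torus is visible on the BRST complex.

The second concerns the duality wall $T[U(N)]$. For every $N$ we show that its vertex algebra has the branching rules predicted for the large coupling limit of the quantum geometric Langlands kernel, and that these rules characterize it. We also obtain the action of the Weyl group, required by S-duality, on the chiral algebras of four-dimensional $ADE$ quiver theories.
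\end{abstract}

\section{Introduction}

A three-dimensional $\mathcal N=4$ gauge theory has a boundary vertex algebra, defined as a BRST reduction of free fields \cite{CoG}. Gauge theory predicts that this algebra has far more symmetry than its definition shows. For theories living on duality walls, it should moreover be a limit of the kernel vertex algebras of the quantum geometric Langlands program \cite{CG,CGL}. We prove the first prediction for all unitary quivers of type $ADE$, and the second for the S-duality wall of $U(N)$.

\subsection{VOA predictions from gauge theory}\label{sec:pred}

Let $\Gamma$ be a Dynkin diagram of type $ADE$, possibly disconnected. Let $G$ be the simply connected group of this type, $T$ a maximal torus, $Q$ the root lattice and $\alpha_i$ the simple roots. Attach to each vertex $i$ vector spaces $U_i\neq0$ and $W_i$ of dimensions $v_i$ and $w_i$. We assume that every vertex is \emph{balanced}:
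\[
2v_i=w_i+\sum_{j\sim i}v_j .
\]
Such data exist exactly when $\sum v_i\alpha_i$ is a dominant weight. Orient $\Gamma$, and let $\cS$ be the $\beta\gamma$-system on the space
\[
R=\bigoplus_{i\to j}\Hom(U_i,U_j)\oplus\bigoplus_i\Hom(U_i,W_i).
\]
The gauge group is $K=\prod GL(U_i)$. The balancing condition says that the currents of $\fsl(U_i)$ have the level $-2v_i$ needed for BRST reduction. The anomaly of the center of $K$ is cancelled by a lattice vertex algebra $V_\Lambda$. Here $\Lambda$ is any non-degenerate integral lattice containing $Q$ as a primitive sublattice, for instance $Q$ itself. The boundary vertex algebra is the relative BRST cohomology
\[
V(\Gamma,v,\Lambda)=H(K,\cS\otimes V_\Lambda).
\]
It is graded by the \emph{topological charge} $\nu\in\Lambda$, and so $T$ acts on it. The predictions are as follows.

\begin{itemize}
\item The action of $T$ extends to an action of $G$ \cite{CoG}.

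\item Let $\fg$ be simply-laced, and let $\kappa=k+h^\vee$ and $\kappa'=k'+h^\vee$ be generic with $1/\kappa+1/\kappa'=n$. The kernel vertex algebra of \cite{CG} is a sum of products of Weyl modules,
\[
A^n[\fg,\kappa]=\bigoplus_{\lambda\in P^+\cap Q}V_k(\lambda)\otimes V_{k'}(\lambda),
\]
where $P^+$ is the set of dominant weights. As $\kappa\to\infty$ the first current algebra should become central. Modulo these currents the limit should be
\begin{equation}\label{eq:limit}
\bigoplus_{\lambda\in P^+\cap Q}\rho_\lambda\otimes V_{k'}(\lambda),\qquad k'=\tfrac1n-h^\vee,
\end{equation}
with $\rho_\lambda$ the irreducible representation of highest weight $\lambda$. This limit should be the boundary vertex algebra of a duality wall \cite{CG,CGL}. For $\fg=\fsl_N$ and $n=1$ the wall is $T[SU(N)]$, the quiver with $\Gamma=A_{N-1}$ and $v=(1,2,\dots,N-1)$.
\end{itemize}

\subsection{Results}

Our first main result is Theorem \ref{thm:hidden}. It states that $G$ acts on $V(\Gamma,v,\Lambda)$, extending the action of $T$ and fixing the conformal vector and the flavor currents. The same holds when $\Gamma$ is the balanced part of a larger gauge theory. For example, the highest root of $E_8$ gives an action of $E_8$ on the vertex algebra of the quiver for the Kleinian singularity of that type.

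Our second main result is Theorem \ref{thm:kernel}. Let $\cT_N$ be the vertex algebra of $T[U(N)]$, that is, of the $T[SU(N)]$ quiver with $\Lambda=\ZZ^N$. It is a conformal extension of affine $\fgl_N$ at critically shifted level one, and
\[
\cT_N\cong\bigoplus_{\lambda}\rho_\lambda\otimes L(\lambda^*).
\]
The sum runs over the dominant weights of $GL_N$, and $L(\lambda^*)$ is the simple module with top level $\rho_\lambda^*$. For $\Lambda=Q$ we obtain \eqref{eq:limit}. By Theorem \ref{thm:unique}, $\cT_N$ is the only simple vertex superalgebra with this decomposition. We do not construct the degeneration of $A^1[\fg,\kappa]$ itself, and we do not treat $n\ge2$.

Our third result is Corollary \ref{cor:weyl}. The Weyl group of $\Gamma$, acting on the baryonic currents, lifts to automorphisms of the chiral algebra \cite{BLLPRR} of the four-dimensional theory with gauge group $\prod SU(v_i)$.

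For $T[SU(2)]$ the two predictions go back to \cite{CG,CoG}, where the algebra is $L_1(\mathfrak{psl}(2|2))$. Creutzig, Gaiotto and Linshaw \cite{CGL} identified \eqref{eq:limit} for $\fsl_2$ and $n=2$ with the small $N=4$ superconformal algebra at $c=-9$. They pointed out that its $SL_2$-symmetry is not visible in the BRST description. Kernels at generic level were constructed by Moriwaki \cite{Mo}. Abelian gauge theories are studied in \cite{AFM}, and sheaves of vertex algebras on quiver varieties in \cite{CSYZ}. The outer $SL_2$ of \cite{BG} rotates the ghosts and is different from the symmetry considered here. We know of no earlier construction of the hidden action for general quivers.

Each Chevalley generator of $G$ will be the zero mode of the ratio of an antibaryon and a baryon, or of the inverse ratio. These are screening operators, as in the Feigin--Tipunin algebras \cite{FT,Su,CNS}. They are defined on a free field realization of the kind proposed in \cite{BMR}, and we must show that they preserve the BRST cohomology. Faithfulness of such localizations is the subject of recent work of Arakawa, Dai and Song \cite{ADS}, which also treats $SU(N)$ with $2N$ flavors. Lemma \ref{lem:torsion} and Proposition \ref{prop:local} are results of that kind, and we prove the versions we need. The growth argument in Lemma \ref{lem:KZ} is modelled on Deligne's \cite{De}.

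\subsection{Gauge theory motivation}

Each factor $U(v_i)$ of the gauge group gives a topological $U(1)$-symmetry. At a balanced node there are monopole operators which enlarge it to $SU(2)$ in the infrared, and together they generate $G$ \cite{GW}. On the Coulomb branch this is explained by \cite{BFN}, which identifies the branch with a slice in an affine Grassmannian. Monopole operators are absent from the boundary BRST complex, and the screening operators take their place.

With the abelian factors ungauged, the same quiver is a four-dimensional $\mathcal N=2$ superconformal theory. Its duality group involves the Weyl group of $\Gamma$ \cite{KMV}, which in type $A$ permutes the simple punctures of a class $\cS$ theory \cite{Gai}. The chiral algebra does not depend on the couplings, so dualities should act on it by automorphisms.

\section{BRST reduction and localization}

\subsection{Conventions}

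Vertex algebra will mean vertex superalgebra over $\CC$. Let $K$ be a connected reductive group. Let $A$ be a vertex algebra with currents for $K$ whose non-negative modes integrate to an action of $K[[t]]$. If the level is minus the Killing form, then the relative BRST complex $C(K,A)=(A\otimes\mathcal E)^K$ is defined, where $\mathcal E$ is generated by the ghosts $b$ and $\partial c$. Its cohomology $H(K,A)$ is a vertex algebra graded by ghost number. A $K[[t]]$-invariant vector of $A$ is a cocycle, and we use the same symbol for its class.

All complexes below are direct sums of subcomplexes with bounded ghost number. Hence there is a canonical isomorphism
\begin{equation}\label{eq:stages}
H(K_1\times K_2,A)=H\big(K_2,H(K_1,A)\big)\quad\text{if $H(K_1,A)$ lies in ghost number zero.}
\end{equation}
Indeed, the truncation $\tau_{\le0}C(K_1,A)$ is a differential graded vertex algebra containing the currents of $K_2$, and it is quasi-isomorphic to both $C(K_1,A)$ and $H(K_1,A)$. In this situation, an even derivation of $H(K_1,A)$ which kills the currents of $K_2$ induces a derivation of $H(K_1\times K_2,A)$.

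We use the following standard form of gauge fixing \cite{AG}.

\begin{lemma}\label{lem:gauge}
Let $\mathcal D$ be an algebra of chiral differential operators on $K$. Thus $\mathcal D$ is freely generated over the ring $\mathcal O$ of functions on $K[[t]]$ by currents which generate the right translations. Suppose that the total level on $\mathcal D\otimes A$ is minus the Killing form. Then $H(K,\mathcal D\otimes A)$ lies in ghost number zero and equals $(\mathcal O\otimes A)^{K[[t]]}$. Evaluation at the identity is an isomorphism of this vertex algebra onto $A$.
\end{lemma}

\begin{proof}
Filter by the number of $b$-ghosts and of currents of $\mathcal D$. These two sets of fields form a Koszul complex and cancel. What remains computes the cohomology of $K[[t]]$ with coefficients in the coinduced module $\mathcal O\otimes A$.
\end{proof}

For a lattice $\Lambda$, a vector $\lambda\in\Lambda_\CC$ also denotes the corresponding current in $V_\Lambda$. We write
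\[
e^\nu(z)=e_\nu\, z^{\nu_{(0)}}E^-_\nu(z)E^+_\nu(z),
\]
where $e_\nu$ shifts the charge and $E^-_\nu$ contains the creation modes. If $(\alpha,\alpha)=2$, we normalize $e^{\pm\alpha}$ so that $[e^\alpha_{(0)},e^{-\alpha}_{(0)}]=\alpha_{(0)}$. All $\beta\gamma$-fields have conformal weight $1/2$. On vectors of charge $\nu$ we put
\[
\ell=L_0-\tfrac12(\nu,\nu).
\]
The gradings $\nu$ and $\ell$ commute with the BRST differential. Before localization we have $\ell\geq0$, and the subspaces with fixed $(\nu,\ell)$ are finite-dimensional, even if $\Lambda$ is indefinite.

\subsection{Torsion modules}

Let $N\ge1$, and let $\Delta,\bar\Delta_1,\bar\Delta_2,\dots$ be even elements of a vertex algebra $A$ such that
\begin{equation}\label{eq:Delta}
\Delta(z)\Delta(w)\sim0,\qquad \Delta_{(j)}\bar\Delta_n=0\ \ (j\ge N),\qquad (\Delta_{(N-1)})^n\bar\Delta_n\in\CC^\times\mathbf 1 .
\end{equation}

\begin{lemma}\label{lem:torsion}
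Let $M$ be an $A$-module with a decomposition $M=\bigoplus M_{a,b}$ over $a,b\in\frac12\ZZ_{\ge0}$. Suppose that for some integer $k$ we have $\Delta(z)=\sum_m\Delta[m]z^{k+m}$ on $M$, with $\Delta[m]$ of bidegree $(m,m+N)$. If $\Delta[0]$ is locally nilpotent on $M$, then $M=0$.
\end{lemma}

\begin{proof}
Suppose $0\ne u\in M_{a,b}$. Let $u^*$ be a linear form with $u^*(u)=1$ which vanishes on the other summands. Choose an integer $r>a,b$ with $\Delta[0]^ru=0$.

The operators $\Delta[m]$ commute. Those with $m<0$ lower the first degree, so any product of $2r$ operators with $m\le0$ kills $u$. Those with $m>-N$ raise the second degree, so $u^*$ vanishes on the image of any product of $r$ of them.

Put $n=3r$ and $\pi=\prod_{i=1}^nz_i^{-k}(z_i-y)^N$. By locality,
\[
\pi\, u^*\big(\bar\Delta_n(y)\Delta(z_1)\cdots\Delta(z_n)u\big)=\pi\, u^*\big(\Delta(z_1)\cdots\Delta(z_n)\bar\Delta_n(y)u\big).
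\]
In a monomial on the left, fewer than $2r$ of the $z_i$ have exponent $\le0$. In a monomial on the right, fewer than $r$ have exponent $>0$. So both sides vanish.

Now $(\Delta_{(N-1)}x)(y)$ is the value of $(z-y)^N\Delta(z)x(y)$ at $z=y$, whenever $\Delta_{(j)}x=0$ for $j\ge N$. Setting all $z_i=y$ therefore gives
\[
u^*\big(((\Delta_{(N-1)})^n\bar\Delta_n)(y)\,u\big)=0,
\]
which contradicts \eqref{eq:Delta}.
\end{proof}

\section{A balanced node}\label{sec:node}

Let $\cS$ be generated by the entries of a $2N\times N$ matrix $q$ and an $N\times2N$ matrix $p$, with
\[
p_{ia}(z)q_{bj}(w)\sim\delta_{ij}\delta_{ab}(z-w)^{-1}.
\]
Let $\Lambda$ be a non-degenerate integral lattice with vectors $\alpha,\omega$ such that
\[
(\alpha,\alpha)=2,\qquad(\alpha,\omega)=1,\qquad(\omega,\omega)=0 .
\]
In $\cA=\cS\otimes V_\Lambda$ define the \emph{gauge currents} and the \emph{flavor currents}
\begin{equation}\label{eq:currents}
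J(x)=\no{\tr(xpq)}-\tr(x)\,\alpha,\qquad J'(y,\lambda)=-\no{\tr(yqp)}+\lambda .
\end{equation}
Here $x\in\fgl_N$, $y\in\fgl_{2N}$, and $\lambda\in\Lambda_\CC$ is subject to $(\lambda,\alpha)=\tr y$. By Wick's theorem the two families commute. The level of $J$ is $-2N\tr(xx')+2\tr x\tr x'$, which is minus the Killing form. We study
\[
\cB=H(GL_N,\cA).
\]
It contains the flavor currents and the vectors $e^\nu$ with $\nu\perp\alpha$. If $(\alpha,\nu)=1$, then $e^\nu$ times a maximal minor of $q$ is a cocycle, called a \emph{baryon}. Likewise $e^{-\nu}$ times a maximal minor of $p$ is an \emph{antibaryon}. For fixed $\nu$, each of these two families spans an irreducible module for the zero modes of $\fsl_{2N}$.

\subsection{A free field realization}

Write $q=\binom{q_1}{q_2}$ and $p=(p_1\ p_2)$ with $N\times N$ blocks. Let $\cA^\circ$ be obtained from $\cA$ by inverting $\det q_1$, as in \cite{MSV}, and put $\cB^\circ=H(GL_N,\cA^\circ)$. The fields $q_1,p_1$ now generate chiral differential operators on $GL_N$. By Lemma \ref{lem:gauge}, setting $q_1=1$ gives
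\begin{equation}\label{eq:free}
\cB^\circ\cong\cS(q_2,p_2)\otimes V_\Lambda ,
\end{equation}
where $\cS(q_2,p_2)$ is generated by $q_2$ and $p_2$. The elements $q_2$, $p_2$, $e^\nu$ on the right are represented by $q_2q_1^{-1}$, $q_1p_2$ and $(\det q_1)^{(\alpha,\nu)}e^\nu$.

Put
\[
\Delta=\det(q_1)\,e^\omega,\qquad\bar\Delta_n=\det(p_1)^n e^{-n\omega}.
\]
Since $\omega$ is isotropic, these cocycles satisfy \eqref{eq:Delta}. Up to sign, the constant there is the result of applying $\det(\partial)^n$ to $\det^n$. It is non-zero because $\det$ has real coefficients.

Let $h$ be the grading in which $q_1,p_2$ have degree $1$ and $q_2,p_1$ have degree $-1$. It is the zero mode of a current of $\fsl_{2N}$. Put $\ell_\mp=\ell\mp h/2$. Both gradings are non-negative on $\cB$, and $\ell_-$ is non-negative on $\cB^\circ$. The fields $\Delta$ and $\bar\Delta_n$ preserve the part where $(\nu,\omega)$ has a given value $k$. On that part $\Delta[m]$ has bidegree $(m,m+N)$ for $(\ell_-,\ell_+)$. We can thus apply Lemma \ref{lem:torsion} for each $k$, over the subalgebra generated by $\Delta$ and the $\bar\Delta_n$.

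\begin{prop}\label{prop:local}
\begin{enumerate}
\item The map $\cB\to\cB^\circ$ is injective. In particular $\cB$ lies in ghost number zero.
\item Its image consists of the vectors on which the zero modes of $\fsl_{2N}$ act locally finitely.
\item $\cB$ is generated by the flavor currents, the $e^\nu$ with $\nu\perp\alpha$, $\Delta$ and $\bar\Delta_1$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $\Lambda=\ZZ\omega\oplus(\Lambda\cap\alpha^\perp)$. Filter $\cA^\circ$ by the number of creation modes of $p_1$ and of currents in $\alpha^\perp$. On the associated graded space, $\Delta[0]$ acts as multiplication by $\det q_1$ followed by the shift $e_\omega$. By induction on the filtration degree, $\Delta[0]$ is locally nilpotent on $\cA^\circ/\cA$. It commutes with the BRST differential, so it is locally nilpotent on the kernel of $\cB\to\cB^\circ$. Lemma \ref{lem:torsion} gives (1).

Let $\cB'\subset\cB$ be generated by the elements in (3). It contains all $\bar\Delta_n$, and all baryons of charge $\omega$. In terms of \eqref{eq:free} it therefore contains
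\[
e^\omega,\qquad q_2e^\omega,\qquad p_2,\qquad \lambda\in\alpha^\perp,\qquad e^\nu\ \ (\nu\perp\alpha).
\]
Filter \eqref{eq:free} by the number of creation modes of $p_2$ and of currents in $\alpha^\perp$. Then $\mathrm{gr}\,\cB'$ is stable under multiplication by these modes. It is also stable under the coefficients of $e_\omega E^-_\omega(z)$ and $q_2(z)_+\,e_\omega E^-_\omega(z)$, where $q_2(z)_+$ is the creation part. Once $e_\omega$ is inverted, these operators generate $\mathrm{gr}\,\cB^\circ$ from the $e^\nu$ with $\nu\perp\alpha$. Hence $\Delta[0]$ is locally nilpotent on $\cB^\circ/\cB'$.

Let $\cB''\subset\cB^\circ$ be the subalgebra of $\fsl_{2N}$-finite vectors, so that $\cB'\subset\cB\subset\cB''$. The group $SL_{2N}$ acts on $\cB''$. An element exchanging the two blocks preserves $\ell$ and reverses $h$. Since $\ell_-\ge0$ on $\cB''$, also $\ell_+\ge0$ on $\cB''$. Lemma \ref{lem:torsion} now gives $\cB''/\cB'=0$.
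\end{proof}

\subsection{The screening operator}

Consider
\begin{equation}\label{eq:s}
s=\frac{\det p_2}{\det q_1}\,e^{-\alpha}\in\cA^\circ .
\end{equation}
No field in the numerator contracts with a field in the denominator. So $s$ is $GL_N[[t]]$-invariant and primary of conformal weight one. Its zero mode $F=s_{(0)}$ is a derivation of $\cB^\circ$ which kills the conformal vector.

\begin{prop}\label{prop:screen}
$F$ kills all flavor currents and preserves $\cB$.
\end{prop}

\begin{proof}
The flavor currents are spanned by those with $y$ block diagonal, the entries of $q_1p_2$, and the entries of $q_2p_1$. The first kind has regular operator product with $s$, since the charge of $s$ is $\tr y-(\lambda,\alpha)=0$. The second kind has no contraction with $s$. So $F$ kills both kinds.

Let $f$ be an entry of $q_2p_1$, and put $u=Ff$. If $g$ is a current of the first two kinds, then $g_{(n)}u=F(g_{(n)}f)$. For $g$ an entry of $q_1p_2$ and $n\ge0$, the vector $g_{(n)}f$ is a block diagonal current or a constant. So $u$, viewed in \eqref{eq:free}, commutes with $p_2$ and does not involve $q_2$.

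Moreover $u$ has charge $-\alpha$, $h=-2$ and $\ell_-=1$. In \eqref{eq:free}, the field $p_2$ has $h=2$, the vector $e^{-\alpha}$ has $h=-2N$, and both have $\ell_-=0$. Therefore
\[
u=\tr\big(M(p_2)\,\partial p_2\big)e^{-\alpha}+\sum_j m_j(p_2)\,\lambda_{j\,(-1)}e^{-\alpha}.
\]
Here $M$ is a matrix of polynomials of degree $N-2$ (zero if $N=1$), the $m_j$ are polynomials, and the $\lambda_j$ form a basis of $\Lambda_\CC$.

Now let $g=J'(y,\lambda)$ with $y$ in the second diagonal block. In \eqref{eq:free} it equals $-\no{\tr(yq_2p_2)}+\lambda$. Since $g_{(1)}f=0$, we have
\[
0=g_{(1)}u=\Big(\tr(Mp_2y)+\sum_j m_j\,(\lambda,\lambda_j)\Big)e^{-\alpha}.
\]
Taking $y$ traceless and $\lambda=0$ shows that $Mp_2$ is a scalar matrix $c$, where $c$ is a polynomial of degree $N-1$. Then $\det M\det p_2=c^N$. The polynomial $\det p_2$ is irreducible of degree $N$, so $c=0$ and $M=0$. Every $\lambda$ occurs for a suitable $y$, so the $m_j$ vanish as well. Thus $u=0$.

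In particular $F$ commutes with $\fsl_{2N}$, and it preserves $\cB$ by Proposition \ref{prop:local}(2).
\end{proof}

Since $F$ commutes with $SL_{2N}$, up to sign it does not depend on how a basis of $\CC^{2N}$ is split into two blocks.

\subsection{The action of $\fsl_2$}

Let $H$ act on vectors of charge $\nu$ by $(\alpha,\nu)$.

\begin{theo}\label{thm:node}
There is a derivation $E$ of $\cB$ of charge $\alpha$ such that $[E,F]=H$. Both $E$ and $F$ kill the conformal vector, the flavor currents, and the $e^\nu$ with $\nu\perp\alpha$. Moreover $E$ kills the baryons and $F$ kills the antibaryons.
\end{theo}

\begin{proof}
The substitution $(q,p,\alpha,\omega)\mapsto(p^T,-q^T,-\alpha,-\omega)$ preserves our setting. So we may invert $\det p_2$ instead of $\det q_1$. By Proposition \ref{prop:screen}, the zero mode $E$ of $\det(q_1)\det(p_2)^{-1}e^{\alpha}$ restricts to a derivation of $\cB$ killing the flavor currents and the conformal vector. Both screening fields commute with $e^\nu$ for $\nu\perp\alpha$.

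Let $(\alpha,\nu)=1$. No $\beta\gamma$-contractions occur in the following products, so
\begin{align*}
F(\det q_1\,e^\nu)&=\det p_2\ e^{-\alpha}_{(0)}e^\nu,& F(\det p_2\,e^{\nu-\alpha})&=0,\\
E(\det p_2\,e^{\nu-\alpha})&=\det q_1\ e^{\alpha}_{(0)}e^{\nu-\alpha},& E(\det q_1\,e^\nu)&=0 .
\end{align*}
Thus $E$ and $F$ act on these two vectors as $e^{\alpha}_{(0)}$ and $e^{-\alpha}_{(0)}$ act on $e^\nu$ and $e^{\nu-\alpha}$. By $\fsl_{2N}$-equivariance, the last assertion holds and $[E,F]-H$ kills all baryons and antibaryons. This derivation then kills the generators in Proposition \ref{prop:local}(3), so it is zero.
\end{proof}

\section{Quivers}

\subsection{The hidden symmetry}

We return to the notation of Section \ref{sec:pred}. Each summand of $R$ carries fields $q,p$, and the substitution $(q,p)\mapsto(p,-q)$ reverses its orientation. So the fields adjacent to a vertex $i$ form a copy of the $\beta\gamma$-system of Section \ref{sec:node}, with $N=v_i$ and flavor space $W_i\oplus\bigoplus_{j\sim i}U_j$.

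The gauge currents $J_i$ are given by \eqref{eq:currents} with $\alpha=\alpha_i$. For $j\ne i$, the current $J_j(x)$ is the sum of a flavor current of the node $i$ and a current in the remaining $\beta\gamma$-fields. This uses that $(-\alpha_j,\alpha_i)$ is $1$ for adjacent vertices and $0$ otherwise. The flavor currents of the quiver are
\[
-\sum_i\no{\tr(y_iqp)}+\lambda,\qquad y_i\in\fgl(W_i),\quad(\lambda,\alpha_i)=\tr y_i .
\]

We allow the quiver to be part of a larger theory. Let $K'$ be a connected reductive group with a homomorphism to $\prod GL(W_i)\times(\Lambda\otimes\CC^\times)$ whose differential takes values in the flavor currents. Let $\cR$ be a conformal vertex algebra, graded by $\frac12\ZZ_{\ge0}$ with finite-dimensional weight spaces, which has primary currents for $K'$. Assume that the total level for $K'$ is minus the Killing form, and put
\[
\cA=\cS\otimes V_\Lambda\otimes\cR,\qquad V=H(K\times K',\cA).
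\]
Unbalanced nodes, and the matter attached only to them, can be placed in $K'$ and $\cR$. For $K'=1$ and $\cR=\CC$ we recover $V(\Gamma,v,\Lambda)$.

\begin{theo}\label{thm:hidden}
The action of $T$ on $V$ extends to an action of $G$ by vertex algebra automorphisms. It preserves the ghost number. It fixes the conformal vector and all flavor currents which commute with the currents of $K'$.
\end{theo}

\begin{proof}
\emph{Enlarging the lattice.} Let $\widetilde\Lambda=\Lambda\oplus\Lambda^*$, with the form
\begin{equation}\label{eq:double}
(\lambda+\phi,\lambda'+\phi')=(\lambda,\lambda')+\phi(\lambda')+\phi'(\lambda).
\end{equation}
In the algebra for $\widetilde\Lambda$, the vectors with charge in $\Lambda$ form the tensor product of $V$ with the Heisenberg algebra of $\Lambda^\perp$. The latter is generated by flavor currents, and $V$ is its commutant. So it suffices to treat $\widetilde\Lambda$. As $Q$ is primitive, we may therefore assume that there are isotropic vectors $\omega_j\in\Lambda$ with $(\alpha_i,\omega_j)=\delta_{ij}$.

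\emph{The generators.} The algebra $H(GL(U_i),\cA)$ is the tensor product of the algebra $\cB$ of the node $i$ with the remaining fields. It lies in ghost number zero. The derivations of Theorem \ref{thm:node} kill all the other gauge currents. By \eqref{eq:stages} they induce derivations $E_i,F_i$ of $V$ of charges $\pm\alpha_i$. These kill the conformal vector and the flavor currents, and $[E_i,F_i]=H_i$, where $H_i$ acts by $(\alpha_i,\nu)$.

\emph{Two nodes.} Let $i\neq j$ and $v_i\le v_j$. We show that $[E_i,F_j]=0$. Exchanging the roles of $q$ and $p$ then gives $[F_i,E_j]=0$, and the two statements cover all ordered pairs.

Split the flavor space of the node $j$ into two blocks of size $v_j$. If $i\sim j$, choose the second block to contain $U_i$, which is possible as $v_i\le v_j$. Invert $\det q_1$ at the node $j$ to obtain $\cA^\circ$. Let $\cB_{ij}$ and $\cB_{ij}^\circ$ be the reductions of $\cA$ and $\cA^\circ$ by $GL(U_i)\times GL(U_j)$.

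The fields $q_1,p_1$ are neutral under $GL(U_i)$. Reducing first at $i$ and then using Lemma \ref{lem:gauge} at $j$, we see that $\cB_{ij}^\circ$ lies in ghost number zero. The map $\cB_{ij}\to\cB_{ij}^\circ$ is injective by the proof of Proposition \ref{prop:local}(1). In that proof we take $\omega=\omega_j$, so that $\Delta$ and $\bar\Delta_n$ are cocycles for both nodes. For $h$ we take the grading in which $q_1$ has degree $1$, $p_1$ has degree $-1$, and all other fields have degree $0$. Thus $\cB_{ij}$ also lies in ghost number zero, and by \eqref{eq:stages} it suffices to prove the relation on $\cB_{ij}^\circ$.

The derivation $E_i$ is defined on $H(GL(U_i),\cA^\circ)$, and hence on $\cB_{ij}^\circ$. The field $s$ of \eqref{eq:s} for the node $j$ is a cocycle for both nodes, and $F_j$ acts on $\cB_{ij}^\circ$ as $\pm s_{(0)}$. Therefore
\[
[E_i,F_j]=\pm(E_is)_{(0)} .
\]
If $i$ and $j$ are not adjacent, then $s$ is the product of $e^{-\alpha_j}$ with fields not adjacent to $i$. Since $\alpha_j\perp\alpha_i$, we get $E_is=0$.

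If $i\sim j$, expand $\det p_2$ along the $v_i$ columns belonging to $U_i$. Up to sign, these columns form a block of the matrix $q$ of the node $i$. Also $(\alpha_i,-\alpha_j)=1$. So $s$ is a sum of baryons of the node $i$, multiplied by fields not adjacent to $i$. Again $E_is=0$ by Theorem \ref{thm:node}.

\emph{The Serre relations.} Fix an eigenvalue of $L_0$ and a coset of $Q$ in $\Lambda$. The corresponding subspace of $V$ is stable under all $E_i$ and $F_i$. It is finite-dimensional, because $\ell\ge0$ and $Q$ is positive definite. In its endomorphism algebra, $E_j$ is a lowest weight vector of weight $(\alpha_i,\alpha_j)$ for the triple $E_i,H_i,F_i$ whenever $j\ne i$. Hence
\[
(\mathrm{ad}\,E_i)^{1-(\alpha_i,\alpha_j)}E_j=0,
\]
and similarly for the $F_i$. By Serre's theorem the Lie algebra of $G$ acts on $V$ by derivations. The action is locally finite, so it integrates to $G$.
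\end{proof}

\begin{rema}
The Lie algebra of $G$ acts faithfully on $V(\Gamma,v,\Lambda)$. To see this we may take $\Gamma$ connected. We have $\dim R-\dim K=\frac12\sum v_iw_i>0$, so $K$ has no dense orbit in $R$, and there is a non-constant semi-invariant polynomial $f$. It is not invariant, since the quiver has no oriented cycles. So $f(q)^me^\nu$ is a cocycle for some $m>0$ and some $0\neq\nu\in Q$. Its class is non-zero, because it has a non-zero two-point function with the cocycle $\bar f(p^T)^me^{-\nu}$.
\end{rema}

\subsection{S-duality in four dimensions}

The chiral algebra of the four-dimensional quiver theory is
\[
V^{4d}=H\Big(\prod SL(U_i),\cS\Big).
\]
It contains the baryonic currents $j_i=v_i^{-1}\no{\tr(pq)}$, formed from the fields at the node $i$. Their Gram matrix is minus the Cartan matrix. We identify their span with $Q_\CC$ by $j_i\mapsto\alpha_i$.

\begin{corol}\label{cor:weyl}
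For every element $w$ of the Weyl group of $\Gamma$, there is an automorphism of $V^{4d}$ which acts as $w$ on the baryonic currents. It preserves the conformal weight and fixes the currents of each $\fsl(W_i)$.
\end{corol}

\begin{proof}
Take $\Lambda=Q\oplus Q^*$ with the form \eqref{eq:double}. The vectors of $V_\Lambda$ with charge in $Q^*$ form an algebra of chiral differential operators on the torus $K/[K,K]$. Apply Lemma \ref{lem:gauge} to this torus and to the BRST complex of $V^{4d}$. It identifies $V^{4d}$ with the part of $V(\Gamma,v,\Lambda)$ of charge in $Q^*$.

The space $Q^\perp$ is spanned by the vectors $\alpha_i-\alpha_i^\flat$, where $\alpha_i^\flat=(\alpha_i,\cdot)\in Q^*$. The current $j_i-\alpha_i$ is exact. So $\alpha_i-\alpha_i^\flat$ is cohomologous to $j_i-\alpha_i^\flat$, which evaluates to $j_i$.

The Weyl group acts on $\Lambda$ in two ways. Let $w_1$ be the action of $w$ through reflections in the $\alpha_i$, which is trivial on $Q^\perp$. Let $w_2$ be its natural action on both summands. The isometry $w_1^{-1}w_2$ is trivial on $Q$. A lift of it to $V_\Lambda$ therefore fixes the gauge currents and acts on $V(\Gamma,v,\Lambda)$.

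Compose this automorphism with a representative of $w$ in $G$. The result acts on charges by $w_2$, so it preserves $V^{4d}$. It acts as $w$ on the currents in $Q^\perp$. Both factors fix the conformal vector and the currents of $\fsl(W_i)$.
\end{proof}

\section{The kernel vertex algebra at $\kappa=\infty$}

Let $\Gamma=A_{N-1}$ and $U_i=\CC^i$. The only non-zero framing space is $W_{N-1}=\CC^N$, which we also call $U_N$. Let $\Lambda=\ZZ^N$, with orthonormal basis $\epsilon_i$ and $\alpha_i=\epsilon_i-\epsilon_{i+1}$. Put $\cT_N=V(\Gamma,v,\ZZ^N)$. The hidden $SL_N$ and the grading by $\ZZ^N$ combine to an action of $GL_N$. In this section $G$ denotes this group.

\subsection{A conformal embedding}

Write $q_i$ and $p_i$ for the fields between $U_i$ and $U_{i+1}$, with $U_0=0$. For $0\le i<N$, $x\in\fgl_i$ and $y\in\fgl_{i+1}$, put
\[
J_i^-(x)=\no{\tr(xp_iq_i)}+\tr(x)\,\epsilon_{i+1},\qquad J_{i+1}^+(y)=-\no{\tr(yq_ip_i)}-\tr(y)\,\epsilon_{i+1}.
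\]
These families commute with each other. The level of $J_i^\pm$ is $\pm\tr(xx')$ minus half the Killing form. The gauge currents are $J_i^++J_i^-$ for $0<i<N$, and $J_N^+$ is a flavor current.

Let $\cV$ be the universal affine vertex algebra of $\fgl_N$ at the level of $J_N^+$. It is the product of $V_{1-N}(\fsl_N)$ and a Heisenberg algebra. Gorelik and Kac \cite{GK} show that $V_k(\fsl_N)$ is simple when $1/(k+N)$ is a positive integer, so $\cV$ is simple. Let $L(\lambda)$ be the simple $\cV$-module with top level $\rho_\lambda$. Its lowest conformal weight is $h_\lambda=\frac12(\lambda,\lambda+2\varrho)$, where $\varrho$ is the Weyl vector.

\begin{lemma}\label{lem:conf}
$\cT_N$ is simple, has a non-degenerate invariant bilinear form, and is a conformal extension of $\cV$.
\end{lemma}

\begin{proof}
The BRST complex has finite-dimensional weight spaces, only the vacuum in weight zero, and a non-degenerate invariant form. The differential is skew for this form, so the form on cohomology is non-degenerate. Hence $\cT_N$ is simple; see also \cite{BG}.

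The Sugawara vectors are $L_i^\pm=\pm\frac12\sum_{a,b}\no{J^\pm_i(e_{ab})J^\pm_i(e_{ba})}$, where the $e_{ab}$ are matrix units. In $L_i^-+L_{i+1}^+$ the quartic terms and the mixed terms cancel. Wick's theorem leaves
\[
L_i^-+L_{i+1}^+=\tfrac12\no{\tr(p_i\partial q_i-\partial p_i\,q_i)}+\tfrac12\no{\epsilon_{i+1}\epsilon_{i+1}} .
\]
So the conformal vector of the complex is $L_N^++\sum_{0<i<N}(L_i^++L_i^-+L_i^{\rm gh})$. The $i$-th bracket is the BRST differential of
\[
\tfrac12\sum_{a,b}\no{b(e_{ab})\big(J_i^+-J_i^-\big)(e_{ba})},
\]
which lies in the relative complex.
\end{proof}

\subsection{A bound on multiplicities}

Let $A$ be a conformal extension of $\cV$, graded by $\frac12\ZZ_{\ge0}$, with finite-dimensional weight spaces and $A_0=\CC\mathbf 1$. Call a vector \emph{primary} if the positive modes of the currents kill it. Let $\cP_\mu$ be the multiplicity space of $\rho_\mu$ among the primary vectors. Two-point functions give a pairing between $\cP_\mu$ and $\cP_{\mu^*}$. Let $X_\mu$ be the quotient of $\cP_\mu$ by the kernel of this pairing.

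\begin{lemma}\label{lem:KZ}
We have $\dim X_\mu\le\dim\rho_\mu$, where $\dim$ is the total dimension.
\end{lemma}

\begin{proof}
For $u_i\in\cP_\mu$ and $u'_i\in\cP_{\mu^*}$, consider the correlation function
\[
\langle u_1(z_1)\cdots u_n(z_n)\,u'_1(w_1)\cdots u'_n(w_n)\rangle .
\]
It is a rational function with values in the invariant forms on $\rho_\mu^{\otimes n}\otimes(\rho_\mu^*)^{\otimes n}$. Since the extension is conformal, it satisfies the Knizhnik--Zamolodchikov equations. We obtain a linear map
\[
c_n:\cP_\mu^{\otimes n}\otimes\cP_{\mu^*}^{\otimes n}\longrightarrow \mathrm{Sol}_n,\qquad\dim\mathrm{Sol}_n=\dim\End_{GL_N}(\rho_\mu^{\otimes n}),
\]
where $\mathrm{Sol}_n$ is the space of local solutions.

For $\sigma\in S_n$, multiply the correlation function by $\prod_i(z_i-w_{\sigma(i)})^{2h_\mu}$ and set $z_i=w_{\sigma(i)}$. Since $A_0=\CC\mathbf 1$, the result is a fixed non-zero tensor multiplied by
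\begin{equation}\label{eq:pairings}
\pm\prod_i\langle u_i,u'_{\sigma(i)}\rangle ,
\end{equation}
with the Koszul sign. So the linear forms \eqref{eq:pairings} factor through $c_n$. They are the matrix coefficients of $\sigma$ acting on the super vector space $X_\mu^{\otimes n}$. If $I_n$ is the image of $\CC S_n$ in $\End(X_\mu^{\otimes n})$, it follows that
\begin{equation}\label{eq:rank}
\dim I_n\le\mathrm{rank}\,c_n\le\dim\End_{GL_N}(\rho_\mu^{\otimes n})\le(\dim\rho_\mu)^{2n}.
\end{equation}

The commutant of the semisimple algebra $I_n$ is $\mathrm{Sym}^n\End(X_\mu)$, whose dimension is bounded by a polynomial in $n$. The double commutant theorem and the Cauchy--Schwarz inequality give
\[
(\dim X_\mu)^{2n}\le\dim I_n\cdot\dim\mathrm{Sym}^n\End(X_\mu).
\]
Now take $2n$-th roots and let $n\to\infty$.
\end{proof}

\subsection{Branching rules}

We use two facts on a simple vertex operator superalgebra $A$ with a reductive group $G$ of automorphisms \cite{DLM,McR}. The non-zero multiplicity spaces $\Hom_G(\rho,A)$ of irreducible representations are simple $A^G$-modules. Also, the product map $A\otimes A\to A((z))$ is injective.

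\begin{theo}\label{thm:kernel}
As a module for $G\times\cV$,
\[
\cT_N\cong\bigoplus_\lambda\rho_\lambda\otimes L(\lambda^*),
\]
where $\lambda$ runs over the dominant weights of $GL_N$.
\end{theo}

\begin{proof}
Consider a monomial of charge $\nu$ in the BRST complex. Let $n_i$ be its number of fields $q_i$ minus its number of fields $p_i$. Invariance under the center of $GL(U_i)$ gives $n_i-n_{i-1}=i(\alpha_i,\nu)$. Therefore
\begin{equation}\label{eq:bound}
L_0\ \ge\ \tfrac12(\nu,\nu)+\tfrac12\sum_in_i=\tfrac12(\nu,\nu)+(\varrho,\nu)=h_\nu .
\end{equation}

Let $\lambda$ be dominant. Let $D_i$ be the minor formed by the first $i$ rows of $q_{N-1}\cdots q_i$, and put
\[
u_\lambda=\prod_{i=1}^{N-1}D_i^{(\alpha_i,\lambda)}\,e^\lambda .
\]
This is a cocycle. It is primary for $\cV$, it generates $\rho_\lambda^*$ under the zero modes, and it has conformal weight $h_\lambda$. The same expression in the $p_i^T$ and $e^{-\lambda}$ is a primary cocycle whose two-point function with $u_\lambda$ is non-zero. So $u_\lambda$ gives a non-zero vector in the $G$-module $X_{\lambda^*}$.

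Since $h_{\lambda+\alpha_i}>h_\lambda$, the bound \eqref{eq:bound} gives $E_iu_\lambda=0$. Thus $u_\lambda$ is a highest weight vector of weight $\lambda$ for $G$. By Lemma \ref{lem:KZ},
\begin{equation}\label{eq:X}
X_{\lambda^*}\cong\rho_\lambda .
\end{equation}

The invariant form is non-degenerate on $\cT_N^G$, and also on its simple subalgebra $\cV$. Suppose the orthogonal complement of $\cV$ in $\cT_N^G$ were non-zero. Its lowest weight space would consist of primary vectors of positive conformal weight, paired non-degenerately with each other. Then $X_\mu$ would contain a non-zero $G$-invariant for some $\mu\ne0$, which contradicts \eqref{eq:X}. So $\cT_N^G=\cV$.

It follows that each $\Hom_G(\rho_\lambda,\cT_N)$ is a simple $\cV$-module. It contains the primary vectors generated by $u_\lambda$, so it is $L(\lambda^*)$.
\end{proof}

\begin{rema}\label{rem:weyl}
The $L(\lambda)$ are Weyl modules. We use Jantzen's sum formula for generalized Verma modules \cite{Ja}, in its affine form (compare \cite{GK}). For the Weyl module with top level $\rho_\lambda$, the sum is
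\[
\sum t^{mr}\chi(\lambda+\varrho-r\beta),
\]
taken over roots $\beta$ and integers $m,r\ge1$ with $r=(\lambda+\varrho,\beta)+m$. Here $t$ records the degree above the top level, and $\chi(\mu+\varrho)$ is the character of a Weyl module, extended antisymmetrically in $\mu+\varrho$. The weight $\lambda+\varrho+m\beta$ is the reflection of $\lambda+\varrho-r\beta$ in $\beta$. So the terms $(\beta,m,r)$ and $(-\beta,r,m)$ cancel, and the Weyl module is simple.
\end{rema}

\begin{corol}
As a module for $SL_N\times V_{1-N}(\fsl_N)$, the vertex algebra of $T[SU(N)]$ is
\[
V(A_{N-1},v,Q)\cong\bigoplus_{\lambda\in P^+\cap Q}\rho_\lambda\otimes V_{1-N}(\lambda^*).
\]
After twisting the action of $SL_N$ by $g\mapsto(g^T)^{-1}$, this is \eqref{eq:limit} for $n=1$.
\end{corol}

\begin{proof}
The part of $\cT_N$ with charge in $Q$ is the product of $V(A_{N-1},v,Q)$ with the Heisenberg algebra of $\sum\epsilon_i$. This current is cohomologous to $-J_N^+(1)$. Now apply Theorem \ref{thm:kernel} and Remark \ref{rem:weyl}.
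\end{proof}

Finally we show that the branching rules determine the operator products.

\begin{theo}\label{thm:unique}
Let $A$ be a simple vertex superalgebra which is a conformal extension of $\cV$. If $A\cong\cT_N$ as $\ZZ/2$-graded $\cV$-modules, then $A\cong\cT_N$ as vertex superalgebras.
\end{theo}

\begin{proof}
We have $A_0=\CC\mathbf 1$ and $L_1A_1=0$, since this holds in $\cT_N$. As $A$ is simple, it has a non-degenerate invariant form. Let $\rho_\mu$ be the standard representation. In both algebras $\cP_\mu$ and $\cP_{\mu^*}$ are then dual, purely odd spaces of dimension $N$. Identify them compatibly with the pairings.

By Schur--Weyl duality, $\dim I_n=\dim\End_{GL_N}(\rho_\mu^{\otimes n})$. So \eqref{eq:rank} shows that in both algebras $c_n$ maps onto $\mathrm{Sol}_n$, and that a solution is determined by its leading coefficients \eqref{eq:pairings}. Hence the maps $c_n$ for $A$ and $\cT_N$ coincide. Correlation functions with unequal numbers of fields from $\cP_\mu$ and $\cP_{\mu^*}$ vanish. Insertions of currents are determined by the Ward identities. So all correlation functions of these fields and the currents agree in the two algebras.

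These fields and the currents generate $\cT_N$. Indeed, the subalgebra they generate is stable under $G\times\cV$, so it is a sum of isotypic components. By injectivity of the product map, it contains every representation of $G$ occurring in a tensor product of copies of $\rho_\mu$ and $\rho_\mu^*$. These are all the irreducible representations.

Since $\cT_N$ is simple, it is therefore a quotient of the corresponding subalgebra of $A$. The graded dimensions of $A$ and $\cT_N$ agree, so $A\cong\cT_N$.
\end{proof}

The example of \cite{CGL} has gauge group $SO(3)$ and is not covered by our results. It suggests the following.

\begin{ques}
Consider the four-dimensional quiver with gauge group
\[
SO(3)\times Sp(2)\times SO(5)\times\dots\times SO(2m+1)
\]
and flavor group $Sp(2m)$. Is its chiral algebra isomorphic to $\bigoplus_{\lambda\in P^+}\rho_\lambda\otimes V_k(\lambda)$ for $\mathfrak{sp}_{2m}$ at $k+h^\vee=1/2$?
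\end{ques}

\end{document}
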